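\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\HFL}{\mathrm{HFL}}
\newcommand{\PHFL}{\mathrm{PHFL}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\true}{\mathtt{tt}}
\newcommand{\false}{\mathtt{ff}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Time}{\mathrm{Time}}
\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}}
\newcommand{\PSpace}{\textnormal{\textsc{PSpace}}}
\newcommand{\Elem}{\textnormal{\textsc{Elementary}}}
\newcommand{\inv}{/{\sim}}
\newcommand{\yes}{\mathsf{y}}
\newcommand{\no}{\mathsf{n}}
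\newcommand{\nxt}{\mathit{next}}
\newcommand{\grow}{\mathit{grow}}
\newcommand{\gen}{\mathit{gen}}
\newcommand{\eq}{\mathit{eq}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\Lay}{\mathsf{Lay}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\St}{\mathsf{St}}
\allowdisplaybreaks

\begin{document}

\title{The Exact Data Complexity of Higher-Order Fixpoint Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher-Order Fixpoint Logic (HFL) extends the modal $\mu$-calculus with simply typed functions. Axelsson, Lange and Somla proved that model checking its fragment of type order $k$ and arity $m$ is complete for $k$-fold exponential time when $m$ is large enough.

We strengthen completeness to an exact characterisation. For every $k\ge1$, a property of finite transition systems is definable at order $k$ if and only if it is bisimulation-invariant and decidable in time $\exp_k(O(n))$, where $n$ is the number of states. Capturing results were previously known for the polyadic extension of HFL. Our theorem shows that HFL itself captures bisimulation-invariant elementary time, and so defines the same properties of finite systems as that extension.

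For all $k\ge2$ and $m\ge1$ we determine the worst-case data complexity to be $\exp_k(mn+\log n\pm O(1))$. Hence arity induces a strict hierarchy at each of these orders. Completeness for $k$-fold exponential time holds for all $k,m\ge1$ with a fixed formula, one action and no propositions. Finally, we settle the expression complexity of these fragments: it is \PSpace-complete.
\end{abstract}

\maketitle

\section{Introduction}

The modal $\mu$-calculus \cite{Kozen} can specify only regular properties of programs. Higher-Order Fixpoint Logic, HFL, was introduced by Viswanathan and Viswanathan \cite{VV} to go beyond them. Its formulas denote sets of states, functions on such sets, functions on such functions, and so on, and fixpoints are available at every type. Model checking over finite transition systems is decidable, and it is closely related to model checking higher-order recursion schemes \cite{KLB}.

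The cost of model checking depends on the types in the formula. Let $\HFL^{k,m}$ be the fragment with types of order at most $k$ and arity at most $m$, and let $\HFL^k$ be the union over all $m$. Two lines of work describe what is known.
\begin{itemize}
\item Axelsson, Lange and Somla \cite{ALS} showed that model checking $\HFL^{k,m}$ is in $k\ExpTime$. For $k\ge2$ they proved hardness when $m\ge3$, and hardness for a fixed formula when $m\ge4$, given enough actions and propositions. Hardness for $k=1$ comes from Fixpoint Logic with Chop \cite{Lange}. They placed the expression complexity between P and \ExpTime{} and asked whether it is \ExpTime-hard. Space bounds for tail-recursive formulas were obtained in \cite{BLL}.
\item For the \emph{polyadic} extension PHFL, whose formulas are evaluated on tuples of states, one knows exactly which properties are definable. Its order-$k$ fragment captures the bisimulation-invariant part of $k\ExpTime$. This is due to Otto \cite{Otto} for $k=0$, to Lange and Lozes \cite{LL} for $k=1$, and to Bruse, Kronenberger and Lange \cite{BKL22} in general. The analogue for exponential space is recent \cite{BKL26}, and it also uses polyadicity.
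\end{itemize}
Our aim is an exact description of HFL itself. Write $\exp_k$ for the $k$-fold iterate of $x\mapsto 2^x$, and $n$ for the number of states. We prove the following over every finite signature with at least one action.
\begin{itemize}
\item For each $k\ge1$, $\HFL^k$ defines exactly the bisimulation-invariant properties that are decidable in time $\exp_k(O(n))$ (Thm.~\ref{thm:capture}).
\item For $k\ge2$ and $m\ge1$, each formula of $\HFL^{k,m}$ can be checked in time $\exp_k(mn+\log n+O(1))$, and some formula cannot be checked in time $\exp_k(mn+\log n-8)$. The fragment defines every bisimulation-invariant property decidable in time $\exp_k(mn-4)$ (Thm.~\ref{thm:arity}).
\item For all $k,m\ge1$, the data complexity of $\HFL^{k,m}$ is $k\ExpTime$-complete and its expression complexity is \PSpace-complete (Thms.~\ref{thm:hard} and~\ref{thm:expr}).
\end{itemize}

Sect.~\ref{sec:prel} recalls the logic. Sect.~\ref{sec:upper} proves the upper bounds, which only require careful counting. Sect.~\ref{sec:lower} proves the converse results. The main difficulty there is to quantify over the states of an arbitrary system. A hardness proof can choose a system with an order and a universal relation built in, and a polyadic formula can keep states in spare coordinates. We have neither option. At order two, a short formula with continuations solves the problem. At order one the sets have to be computed by recursive functions, although the value of such a function at a state depends only on what that state can reach. Sects.~\ref{sec:rec} and~\ref{sec:enum} deal with this case. Sect.~\ref{sec:concl} derives the consequences for expressive power.

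Several of our tools are borrowed. Higher types serve as large numbers in \cite{ALS}. The method of emulating quantifiers by fixpoints and then translating a predicate logic is that of \cite{LL,BKL22}, and we use Otto's order on bisimulation classes \cite{Otto}. Machines are described as in the Immerman--Vardi Theorem \cite{Imm,Vardi}. Carrying a set together with its complement is familiar from four-valued semantics \cite{Fitting} and from negation elimination for HFL \cite{Lozes}. Our procedure $\nxt$ adapts the enumeration of a finitely generated algebra by a recursive program, known in dynamic logic as the natural chain \cite{HKT}. That construction needs global equality tests, which HFL lacks. Finally, type order is known to match the exponential time hierarchy for cons-free programs \cite{Jones}, and the bounds $\exp_k(O(n))$ occur for cons-free rewriting \cite{KS}. There the input is a string, so the problem of addressing its elements does not arise.

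\section{Preliminaries}\label{sec:prel}

\subsection{The Syntax of Formulas}

Fix a finite set of propositions $q$, possibly empty, and a finite non-empty set of actions $a$.

\begin{defi}
Types and formulas are given by
\begin{align*}
\tau&::=\Pr\mid\tau^v\to\tau,\\
\varphi&::=q\mid X\mid\neg\varphi\mid\varphi\vee\varphi\mid\dia a\varphi\mid\varphi\,\varphi\mid\lambda(X^v:\tau).\varphi\mid\mu(X:\tau).\varphi,
\end{align*}
where $v\in\{+,-,0\}$ is a \emph{variance}. Formulas are simply typed, with Boolean and modal operators acting on $\Pr$. In addition, a context $\Gamma$ gives each variable a variance, and $\Gamma^-$ results from exchanging $+$ and $-$. A variable may be used if its variance is $+$ or $0$. The binder $\mu$ gives its variable variance $+$. The formula $\neg\varphi$ is typable in $\Gamma$ if $\varphi$ is typable in $\Gamma^-$. The argument of a function of type $\sigma^v\to\tau$ must be typable in $\Gamma$ if $v=+$, in $\Gamma^-$ if $v=-$, and in both if $v=0$.

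The type $\Pr$ has order and arity $0$. For $\ell\ge1$, the \emph{order} of $\tau_1\to\dots\to\tau_\ell\to\Pr$ is one more than the largest order of a $\tau_i$. Its \emph{arity} is the maximum of $\ell$ and the arities of the $\tau_i$. The fragment $\HFL^{k,m}$ consists of the closed formulas of type $\Pr$ that use only types of order at most $k$ and arity at most $m$.
\end{defi}

In \cite{ALS} negation may also be applied pointwise to a function $\varphi$. This can be written $\lambda\bar X.\neg(\varphi\,\bar X)$, which changes neither order nor arity.

We use $\false:=\mu X.X$ and the usual abbreviations $\true$, $\wedge$, $\leftrightarrow$ and $[a]$, as well as
\[
\E\varphi:=\mu Y.\,\varphi\vee\bigvee_a\dia aY,
\qquad
\varphi\doteq\psi\;:=\;\neg\E\neg(\varphi\leftrightarrow\psi).
\]
Simultaneous least fixpoints abbreviate nested ones. The greatest fixpoint $\nu Z.\lambda\bar X.\psi$ abbreviates $\lambda\bar X.\neg((\mu Z'.\lambda\bar X.\neg\psi')\,\bar X)$. Here $Z'$ has the argument variances of $Z$ reversed, and $\psi'$ has $\neg(Z'\,\bar\chi)$ in place of each $Z\,\bar\chi$. Variables bound inside abbreviations are fresh. Unless stated otherwise, $\lambda$-bound variables have variance $0$.

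\subsection{The Semantics of Types and Formulas}

A \emph{system} $\T$ has a finite non-empty set $S$ of states, a binary relation for each action, and a set $\sem q\subseteq S$ for each proposition. The type $\Pr$ denotes $(2^S,\subseteq)$. The type $\sigma^v\to\tau$ denotes the monotone, the antitone, or all functions from $\sem\sigma$ to $\sem\tau$, for $v=+,-,0$ respectively, ordered pointwise. The set $\dia aA$ consists of the states with an $a$-successor in $A$. Boolean operators, abstraction and application have their usual meaning, and $\mu$ denotes the least fixpoint. All lattices are finite, so fixpoints are reached by finite iteration.

Let $R(t)$ be the set of states reachable from $t$, including $t$. A set $H$ is \emph{closed} if $R(t)\subseteq H$ for all $t\in H$. The \emph{trace} of a set $A$ at $t$ is $A\cap R(t)$. Thus $\E A$ holds at $t$ iff the trace of $A$ is non-empty, and $A\doteq B$ holds at $t$ iff $A$ and $B$ have the same trace.

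A \emph{bisimulation} is a relation between states such that related states satisfy the same propositions, and each $a$-successor of either one is related to some $a$-successor of the other. A pointed system $(\T,r)$ is \emph{minimal} if $R(r)=S$ and no two distinct states are bisimilar. Every pointed system is bisimilar to a minimal one. The latter is unique up to isomorphism, has no more states, and is computable in polynomial time.

\begin{prop}[\cite{VV}]\label{prop:inv}
Bisimilar pointed systems satisfy the same closed formulas of type $\Pr$.
\end{prop}

To see this, call two sets related if they agree on all bisimilar pairs of states, and two functions related if they map related arguments to related values. The Boolean and modal operators preserve relatedness. Hence so do abstraction, application and fixpoint iteration.

\begin{lem}\label{lem:algebra}
Let $(\T,r)$ be minimal, let $H\subseteq R$ be closed sets, and put $W=R\setminus H$. Let $\mathcal B\subseteq2^W$ be a non-empty family that contains $W\cap\sem q$ and $W\cap\dia a\{y\}$ for all $q$, $a$ and $y\in H$. Suppose that with $U$ and $V$ it also contains $W\setminus(U\cap V)$ and every $W\cap\dia aU$. Then $\mathcal B=2^W$.
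\end{lem}

\begin{proof}
The family $\mathcal B$ is a Boolean algebra. Relate two states of $W$ if they lie in the same atom, and relate each state of $H$ to itself. By the assumptions this is a bisimulation. So all atoms are singletons.
\end{proof}

\subsection{Queries, Complexity Classes and Least Fixpoint Logic}

A \emph{query} is an isomorphism-closed class of pointed systems. We identify each fragment of HFL with the set of queries it defines. Given an order of its $n$ states, a pointed system has a \emph{code} of length $O(n^2)$. It consists of $1^n0$, the adjacency matrices, and the characteristic vectors of the propositions and of the distinguished state.

\begin{defi}
$\Time[f]$ is the set of bisimulation-invariant queries that are decided by a deterministic multitape Turing Machine which, for all large $n$, takes at most $f(n)$ steps on the codes of systems with $n$ states. An $O$-term inside the brackets denotes the union over all constants. We put
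\[
k\ExpTime\inv\;:=\;\Time[\exp_k(n^{O(1)})],
\qquad
\Elem\inv\;:=\;\bigcup_k k\ExpTime\inv .
\]
\end{defi}

Logarithms are binary. By induction on $j$ we have, for $x\ge0$,
\begin{equation}\label{eq:tower}
2\exp_j(x)\le\exp_j(x+1)\quad(j\ge1),
\qquad
\exp_j(x)^2\le\exp_j(x+1)\quad(j\ge2).
\end{equation}

LFP is many-sorted first-order logic extended by formulas $[\mathrm{lfp}_{Z,\bar x}\,\theta](\bar y)$, where the relation variable $Z$ occurs only positively in $\theta$. Parameters are allowed. We treat equality as one of the relations of the structure.

\begin{prop}[\cite{Otto}]\label{prop:otto}
There is an LFP formula that defines a linear order on the states of every system in which no two distinct states are bisimilar.
\end{prop}

This order is obtained by first ordering the states by their labels and then refining repeatedly. In each round, two states of the same class are compared lexicographically by the classes in which they have $a$-successors. This is an inflationary induction, so it is expressible in LFP \cite{GS}.

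\section{The Upper Bound}\label{sec:upper}

We evaluate formulas by tabulating their values. Fix $k,m\ge1$ and a system with $n$ states. Let
\[
\beta_0:=n,\qquad\beta_{j+1}:=n\cdot2^{m\beta_j}.
\]

\begin{lem}\label{lem:table}
An element of a type of order at most $j$ and arity at most $m$ is described by a table of at most $\beta_j$ bits.
\end{lem}

\begin{proof}
A set takes $n$ bits. A function of order at most $j+1$ has at most $m$ arguments, each with at most $2^{\beta_j}$ possible values by induction. Its table holds one set for each tuple of arguments.
\end{proof}

Part (a) of the next theorem also follows from the bound in \cite{ALS}, in which the top exponent is $n(m+k-1)^{k-1}$. Part (b) lowers the coefficient of $n$ to $m$.

\begin{thm}\label{thm:upper}
Let $k,m\ge1$.
\begin{itemize}
\item[(a)] $\HFL^k\subseteq\Time[\exp_k(O(n))]$.
\item[(b)] If $k\ge2$ then $\HFL^{k,m}\subseteq\Time[\exp_k(mn+\log n+O(1))]$.
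\item[(c)] On a fixed system, model checking $\HFL^{k,m}$ is in \PSpace.
\end{itemize}
\end{thm}

\begin{proof}
Argument types have order below $k$. Their elements can be listed in time polynomial in $\beta_k$: proceed by induction on the type, run through all tables, and keep those with the required monotonicity.

Now compute the table of a subformula recursively from the tables of its free variables. An abstraction calls its body once for each value of the bound variable, that is, at most $2^{\beta_{k-1}}\le\beta_k$ times. A fixpoint calls its body at most $\beta_k+1$ times, because each iteration except the last sets a further bit. Every other operator makes at most two calls. The remaining work in each call is polynomial in $\beta_k$.

A fixed formula is therefore evaluated in time $\beta_k^{O(1)}=2^{O(\beta_{k-1})}$. For $k=1$ this is $2^{O(n)}$. We have $\beta_1=2^{mn+\log n}$ and $\beta_{j+1}\le2^{(m+1)\beta_j}$. So \eqref{eq:tower} gives $O(\beta_j)\le\exp_j(mn+\log n+O(1))$ for each fixed $j\ge1$. Together with Prop.~\ref{prop:inv} this proves (a) and (b).

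If $k$, $m$ and the system are fixed, then all tables have constant size. The recursion depth is at most the number of subformulas, and each call stores a bounded number of tables. This proves (c).
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We now show that every bisimulation-invariant query within the relevant time bound is definable. By Prop.~\ref{prop:inv} it suffices to find a formula that is correct on minimal systems. So in Sects.~\ref{sec:quant}--\ref{sec:enum}, $(\T,r)$ is minimal and has $n$ states. The formulas we construct do not depend on it.

\subsection{Quantifiers in HFL}\label{sec:quant}

\begin{defi}
A \emph{quantifier} $\mathsf QX.[\cdot]$ is a formula of type $\Pr$ with a hole of type $\Pr$, which lies in a positive position and in the scope of a binder for $X$. Given values for its free variables, it \emph{ranges over $\A$ at $t$} if, for every $\varphi$, the formula $\mathsf QX.\varphi$ holds at $t$ iff $\varphi$ holds at $t$ for some value $X\in\A$.
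\end{defi}

\begin{lem}\label{lem:closure}
Let $\A$ be a set of values that contains the value $A_0$ of $\psi$, and let $s:\A\to2^\A$. Let $\chi$ be a formula in which $Z$ occurs positively. Suppose that, for $X\in\A$ and every value of $Z$, $\chi$ holds at $t$ iff $t\in Z(B)$ for some $B\in s(X)$. Then
\[
(\mu Z.\lambda X.\,[\cdot]\vee\chi)\;\psi
\]
ranges at $t$ over the values that are reachable from $A_0$ by $s$.
\end{lem}

\begin{proof}
Put $\varphi$ in the hole. By induction on $i$, the $i$-th iterate of the fixpoint, applied to $A\in\A$, contains $t$ iff $\varphi$ holds at $t$ for a value reachable from $A$ in fewer than $i$ steps.
\end{proof}

In our applications $\chi$ is built from calls of $Z$ by disjunctions, quantifiers and conjunctions with $Z$-free guards, so $s$ can be read off from it.

A many-sorted structure is \emph{presented at $t$} if each sort is the range of a quantifier at $t$, and each relation consists of the tuples for which a given formula holds at $t$.

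\begin{lem}\label{lem:translate}
From an LFP formula $\theta$ and the formulas of a presentation one obtains a formula $\theta^*$ that holds at $t$ iff $\theta$ holds in the structure presented at $t$. The only new types needed are $\sigma_1^0\to\dots\to\sigma_\ell^0\to\Pr$ and its suffixes, for each fixpoint variable of $\theta$ whose argument sorts have types $\sigma_1,\dots,\sigma_\ell$.
\end{lem}

\begin{proof}
Replace atoms and existential quantifiers by the given formulas, and keep the Boolean operators. Translate $Z(\bar x)$ as $Z\,\bar x$, and $[\mathrm{lfp}_{Z,\bar x}\,\theta](\bar y)$ as $(\mu Z.\lambda\bar x.\theta^*)\,\bar y$. The result is well-typed because holes are in positive positions.

Say that a function $f$ represents the relation consisting of those tuples $\bar A$ from the sorts with $t\in f(\bar A)$. We prove the claim by induction on $\theta$, allowing each free relation variable to be interpreted by any function that represents its value. Only fixpoints need an argument. By the hypothesis for the body, the $i$-th iterate in HFL represents the $i$-th stage in LFP, for all $i$. Both sequences become stationary.
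\end{proof}

\subsection{Representing Large Numbers and Computations}

The arity of a fixpoint variable in LFP becomes the arity of a type. We therefore describe computations using fixpoint variables that take a single large object as their argument.

\begin{defi}
An \emph{$N$-bit extension} of $(\T,r)$ is a many-sorted structure in which fixed first-order formulas, possibly with parameters, define
\begin{itemize}
\item the pointed system $(\T,r)$,
\item a linearly ordered set $P$ of $N$ \emph{positions}, where $4$ divides $N$, and an injection $S\to P$,
\item a set of \emph{words}, with a membership relation that identifies it with $2^P$.
\end{itemize}
Positions and words may be tuples of elements.
\end{defi}

\begin{lem}\label{lem:machine}
Let $M$ be a machine that decides a query $Q$. There is an LFP formula $\theta_M$, all of whose fixpoint variables range over sets of words, such that the following holds for all large $n$. If $M$ halts within $2^{N/16}$ steps on the codes of $(\T,r)$, then $\theta_M$ is true in an $N$-bit extension of $(\T,r)$ iff $(\T,r)\in Q$.
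\end{lem}

\begin{proof}
Let $\ell=N/4$, and note that $N\ge n$. For $0\le e<4$, regard position $4i+e$ as bit $i$ of track $e$. A word is then a quadruple of \emph{numbers} below $2^\ell$. We identify the number $x$ with the word $(x,0,0,0)$.

Quantification over words is monadic second-order quantification over $P$, so the four tracks are definable. Hence so are the order on numbers and the four projections from words to numbers. An inductive definition of a relation of arity at most four on numbers can thus be written with a fixpoint variable for a set of words. In particular, the usual recursions define the graphs of addition and multiplication below $2^\ell$.

Map position $4i+e$ to the number whose set bits are $i,\dots,i+e$ modulo $\ell$. This map is definable, and it is injective for $\ell\ge5$. We obtain a definable injection of the states into the numbers, which also orders the states. The binary relation ``$x$ is the $j$-th smallest image of a state'' is definable by induction on $j$. Using addition and multiplication, we can now define the length and the bits of the code of $(\T,r)$ for this order.

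Replace $M$ by an equivalent machine with a single one-way infinite tape. It takes $O((2^{N/16}+n^2)^2)$ steps, which is below $2^\ell-1$ for large $n$. Number the finitely many possible cell contents, where the scanned cell also holds the control state. Let $\mathit{Tab}(i,p,c)$ say that cell $p$ has content $c$ at time $i$. For $i=0$ this relation is given by the code. The content of cell $p$ at time $i+1$ is a fixed function of the contents of cells $p-1,p,p+1$ at time $i$, with the obvious changes at both ends. This is a positive inductive definition of a ternary relation on numbers. Let $\theta_M$ say that an accepting state occurs in $\mathit{Tab}$.
\end{proof}

Each pointed system is described up to isomorphism by a first-order sentence. So we can correct $\theta_M$ on finitely many systems, and we do so from now on without mention.

\subsection{Orders Two and Above}

Fix $m\ge1$. The following formula has type $(\Pr^0\to\Pr)^+\to\Pr$, which is of order two and arity one.
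\begin{align*}
\gen:=\mu G.\lambda\kappa^+.\;&\kappa\,\false\vee\bigvee_q\kappa\,q\;\vee\;G\,(\lambda X.\kappa\,(\neg X))\;\vee\;\bigvee_aG\,(\lambda X.\kappa\,(\dia aX))\\
&\vee\;G\,\big(\lambda X.G\,(\lambda Y.\kappa\,(X\vee Y))\big).
\end{align*}

\begin{lem}\label{lem:gen}
For every $\kappa:2^S\to2^S$ we have $\sem\gen(\kappa)=\bigcup_{A\subseteq S}\kappa(A)$.
\end{lem}

\begin{proof}
As a function of $\kappa$, the right-hand side is a pre-fixpoint of the definition. This gives one inclusion.

For the other, write $g=\sem\gen$. Let $\mathcal B$ consist of the sets $A$ such that $\kappa(A)\subseteq g(\kappa)$ for all $\kappa$. By the fixpoint equation, $\mathcal B$ contains $\emptyset$ and each $\sem q$, and it is closed under complement and each $\dia a$. For $A,B\in\mathcal B$ we have
\[
\kappa(A\cup B)\subseteq g(\lambda Y.\kappa(A\cup Y))\subseteq g\big(\lambda X.g(\lambda Y.\kappa(X\cup Y))\big)\subseteq g(\kappa).
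\]
So $\mathcal B$ is closed under union. Lemma~\ref{lem:algebra}, with $H=\emptyset$ and $R=S$, gives $\mathcal B=2^S$.
\end{proof}

Hence $\exists_0X.\varphi:=\gen\,(\lambda X.\varphi)$ ranges over $\D_0:=2^S$. Let
\[
K:=\{t\in S\mid R(t)=S\}
\]
be the set of states from which $r$ is reachable, and define
\begin{align*}
\mathit{single}(x)&:=\E x\wedge\neg\exists_0Y.\big(\E(x\wedge Y)\wedge\E(x\wedge\neg Y)\big),\\
\exists_Sx.\varphi&:=\exists_0x.(\mathit{single}(x)\wedge\varphi),\\
\exists_Kx.\varphi&:=\exists_Sx.\big((\exists_Sz.\,z\wedge\E(x\wedge\E z))\wedge\varphi\big).
\end{align*}
At $r$, the last two range over the singletons of $S$ and of $K$. Note that the conjunct $z$ forces $z=\{r\}$.

Let $\tau_1=\Pr^0\to\dots\to\Pr^0\to\Pr$ have $m$ arguments, and let $\tau_{j+1}=\tau_j^0\to\Pr$. For $j\ge1$ we define a quantifier $\exists_j$ over objects of type $\tau_j$, with dual $\forall_j$, and an equality test $\eq_j$. The tests are textual abbreviations, so they need no function type with two arguments. The tuples $\bar A$ and $\bar Y$ have length $m$.
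\begin{align*}
\exists_1X.\varphi&:=\Big(\mu Z.\lambda X.\,\varphi\vee\exists_Kx.\exists_0\bar A.\;Z\,\big(\lambda\bar Y.\,X\,\bar Y\vee(x\wedge\textstyle\bigwedge_i(Y_i\doteq A_i))\big)\Big)\,(\lambda\bar Y.\false),\\
\eq_1(X,Y)&:=\forall_0\bar A.\,(X\,\bar A\doteq Y\,\bar A),\\
\exists_{j+1}X.\varphi&:=\Big(\mu Z.\lambda X.\,\varphi\vee\exists_jA.\;Z\,\big(\lambda Y.\,X\,Y\vee\eq_j(Y,A)\big)\Big)\,(\lambda Y.\false),\\
\eq_{j+1}(X,Y)&:=\forall_jA.\,(X\,A\leftrightarrow Y\,A).
\end{align*}
The arguments of $Z$ have only free variables of variance $0$, so these formulas are well-typed. Both $\exists_j$ and $\eq_j$ use types of order at most $j+1$ and arity at most $m$.

\begin{lem}\label{lem:sorts}
For each $j\ge1$, the quantifier $\exists_j$ ranges at $r$ over a set $\D_j$ on which $\eq_j$, evaluated at $r$, is equality. There are membership relations, defined at $r$, that identify $\D_1$ with the power set of $K\times\D_0^m$, and $\D_{j+1}$ with the power set of $\D_j$.
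\end{lem}

\begin{proof}
Let $x=\{t\}$ with $t\in K$. Since $R(t)=S$, the set $x\wedge\bigwedge_i(Y_i\doteq A_i)$ is $\{t\}$ if $\bar Y=\bar A$, and it is empty otherwise. A step in $\exists_1$ thus adds one state of $K$ to one entry of the table of $X$. By Lemma~\ref{lem:closure}, $\D_1$ consists of all functions from $\D_0^m$ to $2^K$. Membership of $(x,\bar A)$ in $X$ is expressed by $\E(x\wedge X\,\bar A)$, and $\eq_1$ is equality.

For $\A\subseteq\D_j$ put $f_\A(Y):=\bigcup_{A\in\A}\sem{\eq_j(Y,A)}$. The quantifier $\exists_{j+1}$ starts at $f_\emptyset$, and its steps lead from $f_\A$ to $f_{\A\cup\{A\}}$. So $\D_{j+1}=\{f_\A\mid\A\subseteq\D_j\}$. For $A\in\D_j$, the induction hypothesis shows that $r\in f_\A(A)$ iff $A\in\A$. Hence application expresses membership, and $\eq_{j+1}$ is equality on $\D_{j+1}$.
\end{proof}

\begin{thm}\label{thm:high}
Let $k\ge2$ and $m\ge1$. Suppose that a bisimulation-invariant query $Q$ is decided by a machine that takes at most $\exp_k(mn+\log|K|-4)$ steps on all sufficiently large minimal systems. Then $Q\in\HFL^{k,m}$.
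\end{thm}

\begin{proof}
Consider the structure with sorts $S,\D_0,\dots,\D_{k-1}$, with equality and membership, and with the relations of $(\T,r)$. It is presented at $r$. Indeed, transitions, labels, the distinguished state and membership in a set are expressed by $\E(x\wedge\dia ay)$, $\E(x\wedge q)$, $x$ and $\E(x\wedge X)$. Equality of states and of sets is $\doteq$, and Lemma~\ref{lem:sorts} provides the rest. We also include the predicate $K$, expressed as in $\exists_K$.

For $O\in\D_1$, let $x\prec_Oy$ hold if there is a set $A$ with $x\in A$, $y\notin A$ and $(r,A,\dots,A)\in O$. Every strict linear order on $S$ has this form, as one sees by taking its initial segments. Such an order induces first-order definable lexicographic orders on $\D_0$, on $K\times\D_0^m$, and on every $\D_j$.

Take $\D_{k-1}$ as the words. The positions are $K\times\D_0^m$ if $k=2$, and $\D_{k-2}$ otherwise. Inject $S$ into the positions by $t\mapsto(r,\{t\},\dots,\{t\})$, followed by $k-2$ applications of $p\mapsto\{p\}$. For $n\ge2$, and whenever $\prec_O$ is a linear order, this is an $N$-bit extension with
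\[
N=\exp_{k-2}(|K|\,2^{mn})=\exp_{k-1}(mn+\log|K|).
\]
By \eqref{eq:tower} the machine $M$ for $Q$ takes at most $2^{N/16}$ steps. So, by Lemma~\ref{lem:machine}, $Q$ is expressed by the sentence ``there is an $O$ such that $\prec_O$ is a linear order and $\theta_M$ holds''. Now apply Lemma~\ref{lem:translate}. The fixpoint variables receive the type $\tau_{k-1}^0\to\Pr$, which has order $k$ and arity $m$.
\end{proof}

\subsection{Order One: Recursion without Monotonicity}\label{sec:rec}

The formula $\gen$ is not available at order one. We will replace it by two mutually recursive procedures on sets. They are not monotone, so we first explain how to write such procedures in $\HFL^1$.

\begin{defi}
\emph{Expressions} are given by
\[
e::=\false\mid q\mid X\mid\neg e\mid e\vee e\mid\dia ae\mid\E e\mid F(\bar e)\mid Z(\bar e)\mid(\mu Z(\bar X).e)(\bar e).
\]
A variable $Z$ must occur under an even number of negations in the body of its binder. It may not occur free in an argument or in the operand of $\dia a$ or $\E$. The symbol $F$ ranges over finitely many \emph{procedures}. Each has an equation $F(\bar X)=e_F$ whose free variables are among $\bar X$. There is no restriction on the occurrences of procedures.
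\end{defi}

We translate an expression $e$ into two formulas $e^\yes$ and $e^\no$, which describe where the answer is yes and where it is no. Every variable and every procedure is split in two. We write $\bar e^{\,\yes\no}$ for the list $e_1^\yes\,e_1^\no\,e_2^\yes\,e_2^\no\dots$
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
e&e^\yes&e^\no\\\hline
\false&\false&\true\\
q&q&\neg q\\
X&X^\yes&X^\no\\
\neg d&d^\no&d^\yes\\
d_1\vee d_2&d_1^\yes\vee d_2^\yes&d_1^\no\wedge d_2^\no\\
\dia ad&\dia ad^\yes&[a]d^\no\\
\E d&\E d^\yes&\neg\E\neg d^\no\\
F(\bar e)&F^\yes\,\bar e^{\,\yes\no}&F^\no\,\bar e^{\,\yes\no}\\
Z(\bar e)&Z^\yes\,\bar e^{\,\yes\no}&Z^\no\,\bar e^{\,\yes\no}\\
(\mu Z(\bar X).d)(\bar e)&(\mu Z^\yes.\lambda\bar X^{\yes\no}.d^\yes)\,\bar e^{\,\yes\no}&(\nu Z^\no.\lambda\bar X^{\yes\no}.d^\no)\,\bar e^{\,\yes\no}
\end{array}
\]
In the last line $Z$ is positive in $d$. Hence $d^\yes$ does not contain $Z^\no$, and $d^\no$ does not contain $Z^\yes$.

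All variables occur positively in these formulas. So they are well-typed at order one when all the displayed $\lambda$-bound variables and function arguments have variance $+$. We define the functions $F^\yes$ and $F^\no$ as the simultaneous least fixpoint of the translated equations. All we shall use is that they satisfy these equations.

The \emph{value} of $e$ is the pair $(\sem{e^\yes},\sem{e^\no})$. We call $e$ \emph{true} at $t$ if $t$ lies in the first component only, \emph{false} at $t$ if it lies in the second only, and \emph{decided} at $t$ in either case. We identify a set $A$ with the pair $(A,S\setminus A)$. A value is thus a set iff it is decided everywhere.

The modal operators have their usual meaning on sets. The Boolean operators have their usual meaning at $t$ on operands that are decided at $t$. Moreover, if $b$ is false at $t$ then so is $b\wedge e$, \emph{whatever the value of $e$}. If $b$ is true at $t$, then $b\wedge e$ agrees with $e$ at $t$ in both components. This allows us to guard recursive calls.

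A quantifier in the language of expressions \emph{ranges over} a family $\A$ of sets at $t$ if, for every $e$,
\begin{align*}
t\in\sem{(\mathsf QX.e)^\yes}&\iff t\in\sem{e^\yes}\text{ for some }X\in\A,\\
t\in\sem{(\mathsf QX.e)^\no}&\iff t\in\sem{e^\no}\text{ for all }X\in\A.
\end{align*}
The hypothesis on $\chi$ in Lemma~\ref{lem:closure} is read in the same two-sided way. In a presentation at $t$, we require the expressions for the relations to be decided at $t$ on all tuples from the sorts.

\begin{lem}\label{lem:rails}
With these conventions, Lemmas~\ref{lem:closure} and~\ref{lem:translate} hold for expressions and families of sets. In Lemma~\ref{lem:translate}, $\theta^*$ is true at $t$ if $\theta$ holds, and false at $t$ otherwise.
\end{lem}

\begin{proof}
The two components of $\mu Z(\bar X).d$ are independent fixpoints, a least one and a greatest one. Their pair is therefore the limit of iterating $d$ from the constant function with value $(\emptyset,S)$, which is false everywhere.

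For Lemma~\ref{lem:closure}, put $e$ in the hole and apply the $i$-th iterate to $A\in\A$. By induction on $i$, the first component contains $t$ iff $t\in\sem{e^\yes}$ for some set reachable from $A$ in fewer than $i$ steps. The second contains $t$ iff $t\in\sem{e^\no}$ for all such sets.

For Lemma~\ref{lem:translate}, say that a function represents a relation if, on tuples from the sorts, it is true at $t$ for the members of the relation and false at $t$ for the others. The initial function represents the empty relation. The induction is then the same as before.
\end{proof}

\subsection{Order One: Enumerating the States}\label{sec:enum}

We work upwards from the terminal strongly connected components of $\T$. Suppose that we can already quantify over the states in a closed set $H$. A procedure $\nxt(H,X)$ will run through subsets of $S\setminus H$, each time trying to produce one that has not occurred yet. Every state decides for itself whether it belongs to the next set, and different states may disagree about what has occurred. However, the states of a terminal component of $S\setminus H$ all reach the same states, so they agree. A second procedure $\grow(H)$ adds to $H$ the states at which the enumeration succeeds.

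We first define five quantifiers in terms of these procedures.
\begin{align*}
\Orb_HX.e&:=\big(\mu Z(X).\;e\vee Z(\nxt(H,X))\big)(\false),\\
\Orb_H^UX.e&:=\big(\mu Z(X).\;e\vee(\neg(X\doteq U)\wedge Z(\nxt(H,X)))\big)(\false),\\
\Lay_HG.e&:=\big(\mu Z(G).\;(\neg(G\doteq H)\wedge e)\vee(\neg(G\doteq H)\wedge Z(\grow(G)))\big)(\false),\\
\Sub_HY.e&:=\Big(\mu Z(Y).\;e\vee\Lay_HG.\,\Orb_GU.\,\Orb_GV.\\
&\hspace{3.2cm}\big(Z(Y\vee\Delta)\vee\bigvee_{c\in\Theta}Z(Y\wedge(\neg\Delta\vee c))\big)\Big)(\false),\\
\St_Hy.e&:=\Sub_Hy.\Big(\E y\wedge\neg\big(\Sub_HY.\,\E(y\wedge Y)\wedge\E(y\wedge\neg Y)\big)\wedge e\Big).
\end{align*}
Here $\Delta$ stands for $\grow(G)\wedge\neg G$. The finite set $\Theta$ of \emph{tests} consists of
\[
U,\qquad\E(U\wedge\neg V),\qquad\E(U\wedge q),\qquad\E(U\wedge\dia aV),\qquad\E(U\wedge\dia a(Y\wedge G))
\]
and their negations, for all $q$ and $a$.

Informally, $\Orb_H$ follows the orbit of $\emptyset$ under $\nxt(H,\cdot)$, and $\Orb_H^U$ stops on meeting $U$. The quantifier $\Lay_H$ runs through the iterates of $\grow$ that precede $H$. The quantifier $\Sub_H$ builds subsets of $H$ one layer $\Delta$ at a time, and $\St_H$ selects the singletons among them.

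\begin{defi}
A closed set $H$ is \emph{good} if, at every state $t$, $\St_H$ ranges over a family of sets whose traces at $t$ are exactly the singletons of $H\cap R(t)$.
\end{defi}

We now give the equations for $\nxt(H,X)$ and $\grow(H)$. Each right-hand side is the translation $\theta^*$ of an LFP sentence with two sorts. The \emph{state sort}, with variables $y,y'$, is given by $\St_H$. The \emph{list sort}, with variables $U,U',V$, is given by $\Orb_H^X$ in the case of $\nxt$, and by $\Orb_H$ in the case of $\grow$. The \emph{candidates} are the values of the expressions
\begin{equation}\label{eq:cand}
\neg H\wedge q,\qquad\neg H\wedge\dia ay,\qquad\neg H\wedge\dia aU,\qquad\neg H\wedge\neg(U\wedge V),
\end{equation}
with parameters from these sorts. The structure has the following relations.
\begin{itemize}
\item Equality on both sorts is $\doteq$. The state sort carries $\E(y\wedge q)$ and $\E(y\wedge\dia ay')$.
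\item The list sort carries $U\preceq V:=\Orb_H^VU'.(U'\doteq U)$.
\item For each expression $c$ in \eqref{eq:cand} there are the two relations $c\doteq U'$ and $c$. Evaluated at $t$, the second says that the candidate contains $t$.
\end{itemize}
A candidate $c$ is \emph{new} if $c\doteq U'$ fails for all $U'$ in the list sort. We compare candidates first by their expression in \eqref{eq:cand}, in some fixed order. Candidates with the same expression are compared lexicographically by their parameters, using the formula of Prop.~\ref{prop:otto} on the state sort and $\preceq$ on the list sort. All of this is expressible in LFP. The equations are
\begin{align*}
\nxt(H,X)&=\big(\text{``some least new candidate contains the current state''}\big)^*,\\
\grow(H)&=\big(\text{``there is no new candidate''}\big)^*.
\end{align*}
This definition is purely syntactic. The next lemma determines its meaning for good $H$.

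\begin{lem}\label{lem:next}
Let $H$ be good. Put $X_0=\emptyset$ and $X_{i+1}=\nxt(H,X_i)$.
\begin{itemize}
\item[(a)] Every $X_i$ is a set, and it is disjoint from $H$.
\item[(b)] $\grow(H)$ is the set $H'$ of those states $t$ for which every subset of $R(t)\setminus H$ is the trace at $t$ of some $X_i$. This set is closed and contains $H$.
\item[(c)] If $H\ne S$ then $H'\ne H$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Assume the claim for $X_0,\dots,X_i$, and fix a state $t$. Let $j\le i$ be least such that $X_j$ and $X_i$ have the same trace at $t$. By Lemma~\ref{lem:rails}, $\Orb_H^{X_i}$ ranges at $t$ over $X_0,\dots,X_j$. This uses $\nxt(H,X_l)$ only for $l<j$, because the guard is false at $t$ for $X_j$.

The same argument applies to $\Orb_H^V$ for each $V$ in this list. So $U\preceq V$ is decided at $t$, and it orders the traces linearly by their first occurrence. The other relations contain no procedures and are decided as well. Since $H$ is good, the two-sorted structure is presented at $t$. By Lemma~\ref{lem:rails} and the equation for $\nxt$, the value $X_{i+1}$ is decided at $t$. As $t$ was arbitrary, $X_{i+1}$ is a set. It is disjoint from $H$ because all candidates are.

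We record what happens at $t$. All relations depend only on traces at $t$. Modulo $\doteq$, the state sort is a copy of the subsystem on the closed set $H\cap R(t)$, to which Prop.~\ref{prop:otto} applies. Hence all least new candidates have the same trace. This trace is determined by $H$, $R(t)$ and the list.

(b) By (a), $\Orb_H$ ranges over all the $X_i$ at every state. As before, $\grow(H)$ is decided everywhere. If the traces of the $X_i$ at $t$ exhaust the subsets of $R(t)\setminus H$, then no candidate is new. Conversely, if no candidate is new, then these traces satisfy the assumptions of Lemma~\ref{lem:algebra} for the closed sets $H\cap R(t)\subseteq R(t)$. So they exhaust the subsets. The condition defining $H'$ passes from $t$ to every state in $R(t)$, and it holds trivially for $t\in H$.

(c) Choose $t\notin H$ such that $W=R(t)\setminus H$ is as small as possible. Every $u\in W$ satisfies $R(u)\setminus H=W$. Hence $t\in R(u)$, and so $R(u)=R(t)$.

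Suppose that the traces of $X_0,\dots,X_i$ at $t$ are pairwise distinct and do not exhaust $2^W$. Then all $u\in W$ evaluate $\nxt(H,X_i)$ with the same list $X_0,\dots,X_i$. By Lemma~\ref{lem:algebra} there is a new candidate. By the last paragraph of (a), all $u\in W$ select the same new trace $B\subseteq W$. Thus $X_{i+1}\cap W=B$. By induction, the traces remain distinct until they exhaust $2^W$. Hence $t\in H'$.
\end{proof}

The new layer $H'\setminus H$ may contain several components that cannot reach one another. Their enumerations run side by side, so the sets $X_i$ alone need not tell their states apart. The tests in $\Theta$ do.

\begin{lem}\label{lem:separate}
In the situation of Lemma~\ref{lem:next}, any two distinct states of $H'\setminus H$ are separated by one of the sets
\[
X_i,\quad\E(X_i\wedge\neg X_j),\quad\E(X_i\wedge q),\quad\E(X_i\wedge\dia aX_j),\quad\E(X_i\wedge\dia a\{z\})\ \text{ with }z\in H.
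\]
\end{lem}

\begin{proof}
Suppose that $s,t\in H'\setminus H$ agree on all these sets. Put $W_s=R(s)\setminus H$ and $W_t=R(t)\setminus H$. The sets of the second kind show that
\[
X_i\cap W_s\subseteq X_j\cap W_s\iff X_i\cap W_t\subseteq X_j\cap W_t .
\]
By Lemma~\ref{lem:next}(b), the map $X_i\cap W_s\mapsto X_i\cap W_t$ is therefore a well-defined order isomorphism from $2^{W_s}$ onto $2^{W_t}$. It is induced by a bijection $\pi:W_s\to W_t$. The sets of the first kind give $\pi(s)=t$.

For $u,v\in W_s$, choose $X_i$ and $X_j$ with traces $\{u\}$ and $\{v\}$ at $s$. Their traces at $t$ are $\{\pi(u)\}$ and $\{\pi(v)\}$. The third kind shows that $u$ and $\pi(u)$ have the same label. The fourth shows that $v$ is an $a$-successor of $u$ iff $\pi(v)$ is an $a$-successor of $\pi(u)$. The fifth shows that $u$ and $\pi(u)$ have the same $a$-successors in $H$. So the union of $\pi$ with the identity on $H$ is a bisimulation. Minimality gives $s=t$.
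\end{proof}

To isolate a state with these tests we need singletons from lower layers, and these in turn need singletons from still lower layers. The layers are disjoint, so the one variable $Y$ of $\Sub_H$ can hold all intermediate results at once.

\begin{lem}\label{lem:good}
Put $H_0=\emptyset$ and $H_{h+1}=\grow(H_h)$. Every $H_h$ is a good set. In particular, $S$ is good.
\end{lem}

\begin{proof}
Suppose that $H_g$ is good for all $g<h$. By Lemma~\ref{lem:next}, $H_0\subseteq\dots\subseteq H_h$ are closed sets. Put $\Delta_g=H_{g+1}\setminus H_g$. Fix a state $t$, and let $p\le h$ be least such that $H_p$ and $H_h$ have the same trace at $t$.

By Lemma~\ref{lem:rails}, $\Lay_{H_h}$ ranges at $t$ over $H_0,\dots,H_{p-1}$. The value of $\grow(H_p)$ is irrelevant, because its guard is false at $t$. For $g<p$, the quantifier $\Orb_{H_g}$ ranges over the sets $X_i$ that Lemma~\ref{lem:next} associates with $H_g$. Consequently $\Sub_{H_h}$ ranges at $t$ over the sets $Y$ that can be reached from $\emptyset$ by the following moves, where $g<p$.
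\begin{itemize}
\item \emph{Fill} $\Delta_g$: add all its states to $Y$.
\item \emph{Filter} $\Delta_g$: choose a test, with $G=H_g$ and with $U,V$ among the $X_i$ for $H_g$, and remove from $Y$ the states of $\Delta_g$ that fail it.
\end{itemize}
All reachable sets are contained in $H_p$. A move for $g$ changes $Y$ only inside $\Delta_g$. Filtering with the test $U$, for $U=X_0=\emptyset$, \emph{clears} $\Delta_g$.

We claim the following for all $g\le p$: for every $Y\subseteq H_p$ and every $y\in H_g$, the moves lead from $Y$ to $(Y\setminus H_g)\cup\{y\}$. This is vacuous for $g=0$. Assume it for some $g<p$, and let $y\in H_{g+1}$.

If $y\in H_g$, clear $\Delta_g$ and apply the hypothesis. If $y\in\Delta_g$, fill $\Delta_g$. Then go through the finitely many sets of Lemma~\ref{lem:separate} for $H_g$, and filter $\Delta_g$ by each set or its complement, whichever contains $y$. The first four kinds are tests as they stand. For $\E(X_i\wedge\dia a\{z\})$, first use the hypothesis to arrange $Y\cap H_g=\{z\}$. This leaves $Y\cap\Delta_g$ unchanged, and the fifth test now denotes the required set. By Lemma~\ref{lem:separate}, only $y$ survives in $\Delta_g$. Finally clear $\Delta_0,\dots,\Delta_{g-1}$. This proves the claim.

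The range of $\Sub_{H_h}$ at $t$ thus consists of subsets of $H_p$ and includes all singletons of $H_p$. So the guard in $\St_{H_h}$ is decided at $t$, and it selects exactly the sets in this range whose trace is a singleton. Since $H_p\cap R(t)=H_h\cap R(t)$ and $t$ was arbitrary, $H_h$ is good.

By Lemma~\ref{lem:next}(c) we have $H_n=S$.
\end{proof}

\begin{thm}\label{thm:one}
$\Time[2^{O(n)}]\subseteq\HFL^1$.
\end{thm}

\begin{proof}
Let $M$ decide a bisimulation-invariant query in time $2^{cn}$, where $c\ge1$ is an integer. By Lemma~\ref{lem:good} and $R(r)=S$, the quantifier $\St_\true$ ranges at $r$ over the singletons of $S$. Hence
\[
\big(\mu Z(X).\,[\cdot]\vee\St_\true\,y.\,Z(X\vee y)\big)(\false)
\]
ranges at $r$ over $2^S$. As in Thm.~\ref{thm:high}, this presents $(\T,r)$ together with its power set and membership. By Prop.~\ref{prop:otto} and Lemma~\ref{lem:rails}, we may add a linear order on the states to the presentation.

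Take the $16c$-tuples of sets as words. Take as positions those tuples in which one entry is a singleton and the others are empty. Order the positions lexicographically, and inject $S$ into the first entry. This is an $N$-bit extension with $N=16cn$. By Lemmas~\ref{lem:machine} and~\ref{lem:rails}, the $\HFL^1$ formula $(\theta_M^*)^\yes$ defines the query.
\end{proof}

\subsection{Definable Queries and the Model Checking Complexity}

We can now state the main result.

\begin{thm}\label{thm:capture}
For every $k\ge1$,
\[
\HFL^k=\Time[\exp_k(O(n))].
\]
Consequently, $\HFL=\Elem\inv$.
\end{thm}

\begin{proof}
One inclusion is Thm.~\ref{thm:upper}(a). The other is Thm.~\ref{thm:one} for $k=1$, and Thm.~\ref{thm:high} with sufficiently large $m$ for $k\ge2$. The last statement follows because $\exp_k(n^c)\le\exp_{k+1}(n)$ for large $n$.
\end{proof}

For the separations we need the diagonal argument of the time hierarchy theorem \cite{HS} in the following form. Fix an action $a$. For $n\ge2$, let $\mathcal C_n$ consist of an $a$-cycle of length $n-1$ through the distinguished state, and one more $a$-transition from that state to a state without successors. All labels are empty. The states have different distances from the last state, so $\mathcal C_n$ is minimal. It has $|K|=n-1$.

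\begin{lem}\label{lem:diag}
Let $f$ be non-decreasing and time-constructible, with $f(n)\ge2^n$ for large $n$. Then $\Time[f^4]\setminus\Time[f]$ is non-empty. Moreover, the machine witnessing this can be chosen to run in polynomial time on all systems that are not bisimilar to any $\mathcal C_j$.
\end{lem}

\begin{proof}
Take a standard enumeration $M_0,M_1,\dots$ of machines, and let $e(j)$ be the exponent of $2$ in $j$. Let $Q$ contain the systems that are bisimilar to some $\mathcal C_j$ whose standard code is not accepted by $M_{e(j)}$ within $f(j)$ steps. Every value of $e$ is taken infinitely often, so $Q\notin\Time[f]$.

To decide $Q$, minimise the input and check in polynomial time whether the result is some $\mathcal C_j$. If it is, then $j\le n$, and the simulation of $M_{e(j)}$ takes $O(f(n)^3)$ steps.
\end{proof}

\begin{thm}\label{thm:arity}
For all $k\ge2$ and $m\ge1$,
\[
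\Time[\exp_k(mn-4)]\;\subseteq\;\HFL^{k,m}\;\subseteq\;\Time[\exp_k(mn+\log n+O(1))].
\]
The upper bound is optimal up to the additive constant:
\[
\HFL^{k,m}\not\subseteq\Time[\exp_k(mn+\log n-8)].
\]
\end{thm}

\begin{proof}
The inclusions follow from Thm.~\ref{thm:high}, since $|K|\ge1$, and from Thm.~\ref{thm:upper}(b).

Apply Lemma~\ref{lem:diag} with $f(n)=\exp_k(mn+\lfloor\log n\rfloor-7)$ for large $n$. The resulting query is not in $\Time[\exp_k(mn+\log n-8)]$. By \eqref{eq:tower}, the time needed on $\mathcal C_n$ is at most
\[
f(n)^4\le\exp_k(mn+\log n-5)\le\exp_k(mn+\log(n-1)-4).
\]
On all other minimal systems it is polynomial. So the query is in $\HFL^{k,m}$ by Thm.~\ref{thm:high}.
\end{proof}

\begin{thm}\label{thm:hard}
For all $k,m\ge1$, some formula of $\HFL^{k,m}$ defines a $k\ExpTime$-complete query. One action and no propositions suffice.
\end{thm}

\begin{proof}
Membership follows from Thm.~\ref{thm:upper}, and it suffices to prove hardness for $m=1$.

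Let $k\ge2$. By padding, there is a $k\ExpTime$-complete language $L\subseteq\{0,1\}^*$ that is decidable in time $O(\exp_k(\ell))$ on words of length $\ell$. For $w=w_1\dots w_\ell$, let $\T_w$ be the path $s_0\to\dots\to s_{2\ell+2}$, pointed at $s_0$, with an extra transition $s_i\to s_{2\ell+2}$ whenever $w_i=1$. The longest paths from different states have different lengths. So $\T_w$ is minimal, and $w$ can be recovered from it in polynomial time. The query ``bisimilar to $\T_w$ for some $w\in L$'' is $k\ExpTime$-hard and is decidable in time $n^{O(1)}+O(\exp_k(n/2))$. By Thm.~\ref{thm:arity} it is in $\HFL^{k,1}$.

For $k=1$, there is an $\HFL^{1,1}$ formula over two actions $a_1,a_2$ and one proposition $q$ whose query is \ExpTime-hard; see \cite{Lange,VV} and \cite[Sect.~4.3]{ALS}. It remains to shrink the signature. First replace $q$ by $\dia{a_3}\true$, adding $a_3$-loops at the states that satisfy $q$. Then build a system with the single action $a$ as follows. Add a path $d_3\to d_2\to d_1$, and a state with a loop that is a successor of every old state. Replace each $a_i$-transition from $s$ to $t$ by a new state $u$ with $s\to u$, $u\to t$ and $u\to d_i$.

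The formula $\delta_i:=[a]^i\false\wedge\dia a^{i-1}\true$ holds exactly at $d_i$. Replace each $\dia{a_i}\psi$ by
\[
\dia a\big(\dia a\delta_i\wedge\dia a(\neg\delta_i\wedge\psi)\big).
\]
Relate a set $A$ of old states to each set in the new system whose old states are exactly $A$. Corresponding operators preserve this relation. By the argument given after Prop.~\ref{prop:inv}, the two formulas agree at all old states. The types are unchanged.
\end{proof}

\begin{thm}\label{thm:expr}
For all $k,m\ge1$ and every fixed pointed system, model checking $\HFL^{k,m}$ is \PSpace-complete.
\end{thm}

\begin{proof}
Membership is Thm.~\ref{thm:upper}(c). For hardness we reduce from the truth of closed quantified Boolean formulas \cite{SM}, written with $\neg$, $\vee$ and $\exists$. Keep the variables and connectives, and translate $\exists X.\psi$ as
\[
\big(\mu(Z:\Pr^0\to\Pr).\lambda(X^0:\Pr).\;\psi'\vee Z\,(\neg X)\big)\;\false,
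\]
where $\psi'$ is the translation of $\psi$. All free variables of $\psi'$ have variance $0$, so the result is well-typed. It is an $\HFL^{1,1}$ formula of linear size. By Lemma~\ref{lem:closure}, this quantifier ranges over $\{\emptyset,S\}$ at every state. So the translation holds everywhere if the Boolean formula is true, and nowhere otherwise.
\end{proof}

\section{Conclusions}\label{sec:concl}

Fig.~\ref{fig:summary} collects the results. The upper bound on the combined complexity is that of \cite{ALS}, and the matching lower bound now holds for every arity and signature. Thm.~\ref{thm:expr} answers the question of \cite{ALS} on expression complexity: no fixed system makes $\HFL^{k,m}$ hard for \ExpTime{} unless $\PSpace=\ExpTime$.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l}
fragment&measure&result\\\hline\hline
$\HFL$&definable queries&$\Elem\inv$\\\hline
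$\HFL^k$, $k\ge1$&definable queries&$\Time[\exp_k(O(n))]$\\\hline
$\HFL^{k,m}$, $k\ge2$, $m\ge1$&worst-case time, fixed formula&$\exp_k(mn+\log n\pm O(1))$\\\hline
$\HFL^{k,m}$, $k,m\ge1$&data and combined complexity&$k\ExpTime$-complete\\
&expression complexity&\PSpace-complete
\end{tabular}
\caption{Expressive power and complexity over finite systems.}\label{fig:summary}
\end{figure}

Two questions remain open. For fixed $m$, Thm.~\ref{thm:arity} places $\HFL^{k,m}$ between two nearby time classes, but it does not identify the fragment with a machine class. We also do not know whether the arity hierarchy is strict at order one. There the constant in the running time $2^{O(n)}$ of Sect.~\ref{sec:upper} depends on the nesting of binders as well as on $m$, so the diagonal argument does not apply.

Finally, the hierarchy $\HFL^k\subsetneq\HFL^{k+1}$ of \cite{ALS} can be refined, and the polyadic fragments fit strictly between its levels. We evaluate a polyadic formula on $(\T,r)$ at the tuple $(r,\dots,r)$. The only fact we need about it is that $\PHFL^k=k\ExpTime\inv$ for all $k\ge0$ \cite{Otto,LL,BKL22}.

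\begin{cor}
Over finite pointed systems we have $\HFL=\PHFL$. The polyadic $\mu$-calculus $\PHFL^0$ is strictly contained in $\HFL^1$, and for every $k\ge1$,
\[
\HFL^k\subsetneq\PHFL^k\subsetneq\HFL^{k+1,1}\subsetneq\HFL^{k+1,2}\subsetneq\dots\subsetneq\HFL^{k+1}.
\]
\end{cor}

\begin{proof}
Thm.~\ref{thm:capture} gives $\HFL=\PHFL$, as well as $\PHFL^0\subseteq\HFL^1$ and $\HFL^k\subseteq\PHFL^k$. The two inclusions are strict by Lemma~\ref{lem:diag}, applied to $f(n)=2^n$ and to $f(n)=\exp_k(n^2)$.

Next, $\PHFL^k\subseteq\Time[\exp_{k+1}(n-4)]$. By Thm.~\ref{thm:arity} this class is contained in $\HFL^{k+1,1}$, and strictly so, because $n-4\le n+\log n-8$ for large $n$.

For every constant $c$ and all large $n$ we have $mn+\log n+c\le(m+1)n+\log n-8$. So Thm.~\ref{thm:arity} also separates $\HFL^{k+1,m}$ from $\HFL^{k+1,m+1}$.
\end{proof}

\end{document}
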